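\documentclass[oneside,article]{memoir}

\usepackage{amsmath,amssymb,amsthm,thmtools,enumitem,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,nosort]{cleveref}

\isopage[12]
\setlrmargins{*}{*}{1}
\checkandfixthelayout
\counterwithout{section}{chapter}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\declaretheorem[style=definition,within=section]{definition}
\declaretheorem[style=definition,numberlike=definition]{example}
\declaretheorem[style=definition,numberlike=definition]{remark}
\declaretheorem[style=plain,numberlike=definition]{corollary}
\declaretheorem[style=plain,numberlike=definition]{proposition}
\declaretheorem[style=plain,numberlike=definition]{theorem}

\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\from}{\colon}

\title{A short proof of the discrete Seifert--van Kampen theorem}
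\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a descent theorem for the fundamental groupoid in A-homotopy theory, in half a page and directly from the definitions, and read off the Seifert--van Kampen theorem of Kapulkin and Mavinkurve.
As stated for arbitrary pushouts, that theorem is missing a hypothesis.
We give counterexamples, and prove it, for groupoids and for groups, in every case in which it is true.
\end{abstract}

\section*{Introduction}

A-homotopy theory \cite{BKLW,BBLL} assigns homotopy groups to a simple graph by using finite paths and grids in place of intervals and cubes.
Its fundamental group $A_1$ ignores cycles of length 3 and 4 but can detect longer ones.
As in topology, the basic way to compute this group is to cut the graph into pieces and apply a Seifert--van Kampen theorem.

The first such theorem is due to Barcelo, Kramer, Laubenbacher, and Weaver \cite[Thm.~2.8]{BKLW}.
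It concerns a union of two subgraphs, under a hypothesis that keeps each 3- and 4-cycle inside one of them.
Groupoid versions for unions were given for directed graphs by Grigor'yan, Jimenez, and Muranov \cite{GJM} and by Kishimoto and Tong \cite{KT}, and in $\times$-homotopy theory by Chih and Scull \cite[Thm.~5.4]{CS}.
Kapulkin and Mavinkurve \cite[Thms.~5.2, 5.4, and 5.5]{KM} consider arbitrary pushouts, and they allow a short cycle to cross between the pieces provided that it is filled by a \emph{net} whose cells do not.
Their theorem is the subject of this paper.

We fix definitions in \cref{sec:prelim} and give the main argument in \cref{sec:descent}.
Instead of a pushout, we consider a single graph map $Y \to X$ and determine which functors on $\Pi_1 Y$ come from $\Pi_1 X$ (\cref{thm:descent}).
The proof in \cite{KM} goes through a six-part lemma on functors out of $\Pi_1 X$, a classification of squares into seven types, and an auxiliary net for one of the types.
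Here a single observation, that pauses and backtracks cancel, deals with inverses, reparametrizations, and all degenerate squares at once.
We also make no use of the 2-complex of \cite{BKLW}, the cubical nerve used in \cite{CK}, or the topological Seifert--van Kampen theorem.

The outline of the argument is classical.
Defining a map on small pieces and pasting over a grid goes back to Crowell \cite{Cro} and Brown \cite{Bro}, and is also the strategy of \cite{KM}, where nets were introduced.
Replacing the pieces by their disjoint union parallels the coequalizer formulation of Brown and Razak Salleh \cite{BR}.

In \cref{sec:kampen}, we deduce the theorem for groupoids (\cref{thm:groupoid}) and for groups (\cref{thm:group}).
Read literally, the statements in \cite{KM} are false (\cref{ex:counter}), because a pushout of simple graphs can merge edges that the pushout of groupoids keeps apart.
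Under exactly the hypotheses of \cite{KM}, we compute $\Pi_1$ of the pushout and give necessary and sufficient conditions for the stated conclusions.
For unions of subgraphs these conditions are automatic.
The additional condition on edges also holds in the applications made in \cite{KM} (\cref{ex:applications}), and for the $n$-skeletal pushouts, $n \geq 1$, of Carranza and Kapulkin \cite{CK}.

Lastly, \cref{sec:converse} shows that the net condition is necessary, which determines exactly which pushouts $\Pi_1$ preserves (\cref{cor:iff}).
Nothing in the earlier sections depends on this.

\section{Preliminaries} \label{sec:prelim}

This section recalls the definitions, in the conventions of \cite{KM}.

\subsection{Graphs and their pushouts}

Graphs are simple and undirected.
A \emph{graph map} is a function on vertices sending adjacent vertices to adjacent or equal ones; the resulting category is $\Graph$.
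The \emph{image} of a map is the subgraph formed by the images of the vertices and of the edges that are not collapsed.
The vertex set of a pushout in $\Graph$ is the pushout of the vertex sets, and its edges are the uncollapsed images of the edges of the two pieces.

The interval $I_n$ has vertices $0, \ldots, n$, with consecutive integers adjacent.
The box product $I_m \otimes I_n$ is the rectangular lattice graph on the pairs $(i,j)$, and $C_n$ is the cycle on $\mathbb{Z}/n$.

\subsection{The fundamental groupoid}

A \emph{path} in $X$ is a map $\gamma \from I_n \to X$, which we also write as a list of vertices.
Its reverse is $\overline{\gamma}$, and concatenation is denoted by $\ast$.
A \emph{step} is a path of length $1$, a \emph{pause} is a constant step, and a \emph{backtrack} is a path $e \ast \overline{e}$ with $e$ a step.
A \emph{reparametrization} of $\gamma$ is a path obtained by inserting pauses into $\gamma$.
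Equivalently, it is a path $\gamma \circ s$ with $s \from I_m \to I_n$ a surjective order-preserving graph map.

\begin{definition}
A \emph{grid} in $X$ is a map $H \from I_m \otimes I_n \to X$, with \emph{rows} $H(-,j)$ and \emph{columns} $H(i,-)$.
Its \emph{boundary} is the loop
\[
  \partial H = \overline{H(-,0)} \ast H(0,-) \ast H(-,n) \ast \overline{H(m,-)}.
\]
\begin{enumerate}
  \item A \emph{square} is a grid with $m = n = 1$. The \emph{cells} of a grid are its restrictions to the $mn$ unit squares.
  \item A \emph{net} of a square $h$ is a grid whose boundary is a reparametrization of $\partial h$.
  \item A grid whose first and last columns are constant is a \emph{path-homotopy} from its first row to its last.
\end{enumerate}
\end{definition}

\begin{definition}
The \emph{fundamental groupoid} $\Pi_1 X$ has the vertices of $X$ as objects.
Its arrows are the classes $[\gamma]$ of paths under the equivalence relation generated by reparametrization and path-homotopy.
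The \emph{fundamental group} of a pointed graph $(X,x)$ is $A_1 X = \Pi_1 X(x,x)$.
\end{definition}

Within a groupoid we compose from left to right, so $[\gamma][\sigma] = [\gamma \ast \sigma]$.
A backtrack $(a,b,a)$ is path-homotopic to $(a,a,a)$, whence $[\gamma]^{-1} = [\overline{\gamma}]$.

\begin{remark}
The group $A_1 X$ is often defined using loops indexed by $\mathbb{Z}$ and constant outside a finite range.
Extending finite loops by constants identifies the two definitions.
Indeed, inserting a pause into an infinite loop, or translating it by one, changes each entry to an equal or adjacent one, so extension is a well-defined surjective homomorphism.
It is injective because a homotopy consisting of finitely many such loops can be truncated to a finite grid.
\end{remark}

\section{Descent for the fundamental groupoid} \label{sec:descent}

Throughout this section, $p \from Y \to X$ is a graph map along which every step of $X$ lifts.
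We consider the net resolution condition of \cite{KM} in the following form:
\begin{equation} \tag{N} \label{N}
  \parbox{0.8\textwidth}{every square in $X$ whose image is a 3- or 4-cycle has a net each of whose cells lifts to $Y$.}
\end{equation}

\begin{definition}
A functor $F \from \Pi_1 Y \to \cat{G}$ to a groupoid is \emph{consistent} if $F[e] = F[e']$ for all steps $e, e'$ of $Y$ with $p \circ e = p \circ e'$.
\end{definition}

\begin{theorem}[Descent] \label{thm:descent}
If \eqref{N} holds, then a functor $F \from \Pi_1 Y \to \cat{G}$ factors through $\Pi_1 p \from \Pi_1 Y \to \Pi_1 X$ if and only if it is consistent, and the factorization is unique.
\end{theorem}

\begin{proof}
Consistency is clearly necessary.
Uniqueness holds because the steps of $X$ generate $\Pi_1 X$ and all of them lift.

Let $F$ be consistent.
For a step $e$ of $X$, put $\varphi(e) = F[\widetilde{e}]$, where $\widetilde{e}$ is any lift.
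Consistency for pauses says that $F$ is constant on the vertices over a given vertex of $X$.
Hence the values of consecutive steps are composable, and $\varphi$ extends multiplicatively to paths, with
\begin{equation} \label{eq:lift}
  \varphi(p \circ \delta) = F[\delta] \qquad \text{for every path $\delta$ in $Y$.}
\end{equation}
Pauses and backtracks lift to pauses and backtracks, so deleting them from a path does not change its value.

Thus $\varphi$ turns a grid $H$ into a rectangular diagram in $\cat{G}$, whose outer rectangle commutes exactly when $\varphi(\partial H)$ is an identity.
Call $H$ \emph{flat} in this case.
Commutative squares paste, so a grid with flat cells is flat.
We check that every square is flat.
\begin{enumerate}
  \item A square that lifts to $Y$ is flat by \eqref{eq:lift}, since any loop of length $4$ is contracted by the path-homotopy with rows
  \begin{equation} \label{eq:contract}
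    (a,b,c,d,a), \qquad (a,b,b,a,a), \qquad (a,a,a,a,a).
  \end{equation}
  \item A square whose image is a 3- or 4-cycle has a flat net, by \eqref{N} and (1).
  The two boundaries differ by pauses, so the square is flat.
  \item The image of any other square is connected, has at most three vertices, and is not a triangle, so it is a tree.
  Such a square is flat, because a loop in a tree reduces to a point by deleting pauses and backtracks.
  (In a nonconstant loop without pauses, a vertex farthest from the start is the tip of a backtrack.)
\end{enumerate}
So every grid is flat, and in particular the two ends of a path-homotopy have the same value.
Therefore $\varphi$ is a functor on $\Pi_1 X$, and it factors $F$ by \eqref{eq:lift}.
\end{proof}

\section{Seifert--van Kampen theorem for pushouts} \label{sec:kampen}

We now apply \cref{thm:descent} to a pushout, first for groupoids and then for groups, and end the section with examples.
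Fix a pushout in $\Graph$:
\begin{equation} \label{eq:pushout}
\begin{tikzcd}
  X_0 \arrow[r,"f_1"] \arrow[d,"f_2"'] \arrow[dr,phantom,"\ulcorner" description, very near end] & X_1 \arrow[d,"j_1"] \\
  X_2 \arrow[r,"j_2"'] & X
\end{tikzcd}
\end{equation}
We use the same letters for the induced functors.
Let $Y = X_1 \sqcup X_2$ and $p = (j_1,j_2) \from Y \to X$.
Every step of $X$ lifts to $Y$.
A square lifts exactly when it factors through $X_1$ or $X_2$, so \eqref{N} is the hypothesis of \cite[Thms.~5.4 and 5.5]{KM}, and it follows from that of \cite[Thm.~5.2]{KM}.

Let $\cat{P}$ be the pushout of $\Pi_1 X_1 \leftarrow \Pi_1 X_0 \to \Pi_1 X_2$ in the category $\Gpd$ of groupoids, and let $U \from \Pi_1 Y = \Pi_1 X_1 \sqcup \Pi_1 X_2 \to \cat{P}$ be the canonical functor.
The \emph{edge condition} is:
\begin{equation} \tag{E} \label{E}
  U[e] = U[e'] \quad \text{for all steps $e, e'$ of $Y$ with $p \circ e = p \circ e'$.}
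\end{equation}
It holds, for instance, whenever the sets of steps of the four graphs form a pushout of sets.

\begin{theorem}[Seifert--van Kampen, groupoid form] \label{thm:groupoid}
If \eqref{eq:pushout} satisfies \eqref{N}, then $\Pi_1 X$ is the quotient of $\cat{P}$ by the equations in \eqref{E}.
In particular, $\Pi_1 \from \Graph \to \Gpd$ preserves the pushout if and only if \eqref{E} holds.
\end{theorem}

\begin{proof}
A functor out of this quotient is a consistent functor on $\Pi_1 Y$ whose two restrictions to $\Pi_1 X_0$ agree.
The last requirement follows from consistency, as $\Pi_1 X_0$ is generated by steps.
By \cref{thm:descent}, $\Pi_1 X$ has the same universal property.
\end{proof}

Now suppose that \eqref{eq:pushout} is a pushout of pointed connected graphs.
Let $Q$ be the pushout of the groups $A_1 X_1 \leftarrow A_1 X_0 \to A_1 X_2$, with canonical maps $\iota_k \from A_1 X_k \to Q$ and $\kappa \from Q \to A_1 X$.
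We pass to groups by the usual retraction argument (cf.~\cite{Bro}), which needs some care when $f_1$ and $f_2$ are not both injective.

\begin{theorem}[Seifert--van Kampen, group form] \label{thm:group}
Let \eqref{eq:pushout} be a pushout of pointed connected graphs satisfying \eqref{N}.
\begin{enumerate}
  \item The map $\kappa$ is an isomorphism if and only if $\iota_1$ and $\iota_2$ extend to a consistent functor $\Pi_1 Y \to Q$.
  \item This is the case whenever \eqref{E} holds and one of $f_1, f_2$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
In a pointed connected graph $Z$, choose an arrow $t_v$ from the base point to each vertex $v$, taking the identity at the base point.
Then $r_Z(\alpha) = t_v \alpha t_w^{-1}$, for $\alpha \from v \to w$, defines a retraction $r_Z \from \Pi_1 Z \to A_1 Z$.

(1) If $\kappa$ is invertible, then $\kappa^{-1} \circ r_X \circ \Pi_1 p$ is a consistent extension.
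Conversely, a consistent extension descends to $\Pi_1 X$ by \cref{thm:descent}, and its restriction to $A_1 X$ is a left inverse of $\kappa$.
It remains to see that the image $K$ of $\kappa$ is all of $A_1 X$.
For a vertex $v$ of $X_k$, the coset $K \cdot j_k(t_v)$ does not depend on the choice of $t_v$ in $\Pi_1 X_k$.
Since $X_0$ is connected, the cosets of $f_1(u)$ and $f_2(u)$ agree for each vertex $u$ of $X_0$.
We thus obtain a coset $C(x)$ for each vertex $x$ of $X$.
As steps lift, $C(x)[e] = C(x')$ for each step $e$ from $x$ to $x'$.
Following a based loop $\gamma$ gives $K[\gamma] = K$, that is, $[\gamma] \in K$.

(2) We may regard $f_1$ as an inclusion.
Choose the arrows $t_v$ in $X_0$ first, and use their images as part of the choice in $X_1$.
Put $F_2 = \iota_2 \circ r_{X_2}$.
Let $g_v = F_2(f_2(t_v))$ for $v$ in $X_0$, let $g_v = 1$ for the other vertices of $X_1$, and define
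\[
  F_1(\alpha) = g_v^{-1} \, \iota_1(t_v \alpha t_w^{-1}) \, g_w \qquad \text{for } \alpha \from v \to w \text{ in } \Pi_1 X_1.
\]
Each $F_k$ is a functor extending $\iota_k$.
For $\beta \from v \to w$ in $\Pi_1 X_0$, we have
\[
  \iota_1\bigl(f_1(t_v \beta t_w^{-1})\bigr) = \iota_2\bigl(f_2(t_v \beta t_w^{-1})\bigr) = g_v \, F_2(f_2(\beta)) \, g_w^{-1},
\]
so $F_1 \circ f_1 = F_2 \circ f_2$.
Hence $(F_1,F_2)$ factors through $U$, and it is consistent by \eqref{E}.
\end{proof}

In the usual gluing situations, the additional hypotheses are automatic.

\begin{proposition} \label{prop:criteria}
Condition \eqref{E} holds, and $f_1$ is injective, in each of the following cases:
\begin{enumerate}
  \item $X$ is the union of subgraphs $X_1$ and $X_2$, and $X_0 = X_1 \cap X_2$;
  \item $f_1$ is the inclusion of an induced subgraph, and no vertex of $X_1$ outside $X_0$ has two neighbours in $X_0$ with the same image under $f_2$.
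\end{enumerate}
\end{proposition}

\begin{proof}
We have $U[f_1 \circ e] = U[f_2 \circ e]$ for every step $e$ of $X_0$.
In case (1), any two distinct lifts of a step form such a pair.
In case (2), the vertices of $X$ are those of $X_2$ together with those of $X_1$ outside $X_0$.
A step with an endpoint outside $X_2$ has just one lift, by the assumption on neighbours.
A step with both endpoints in $X_2$ has at most one lift to $X_2$.
Any lift of it to $X_1$ has the form $f_1 \circ e$, as $X_0$ is induced, and so has the same value under $U$ as the lift $f_2 \circ e$.
\end{proof}

\begin{example} \label{ex:applications}
Case (2) covers the pushouts used in \cite[Exs.~5.6 and 5.7, Constr.~6.4]{KM}.
There $X_0$ is, respectively, a point; the boundary cycle of $I_m \otimes I_n$ with $m,n \geq 3$, glued injectively; and the union of the rims of some disks, in which every other vertex has at most one neighbour on a rim.
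\end{example}

\begin{example} \label{ex:counter}
Neither hypothesis of \cref{thm:group}(2) can be omitted, and the conclusion about $\Pi_1$ can fail without \eqref{E}.
Since $C_5$ has no 3- or 4-cycles, \eqref{N} is vacuous for maps to $C_5$.
Applying \cref{thm:descent} to the disjoint union of its five edges gives a functor $w \from \Pi_1 C_5 \to \mathbb{Z}$ that counts, with signs, the traversals of the edge from $4$ to $0$.
It is nonzero on $A_1 C_5$.

Take $X_1 = X_2 = C_5$ and $X_0 = I_n$ with $n \in \{4,5\}$, all based at $0$, and let $f_1 = f_2$ be reduction modulo $5$.
This map is surjective on vertices, so $X = C_5$ and $j_1 = j_2 = \mathrm{id}$.
Consequently the pair $(w,0)$ factors through neither $\Pi_1 X$ nor, after restriction, $A_1 X$.
\begin{enumerate}
  \item For $n = 4$, the functors $w$ and $0$ agree on $\Pi_1 X_0$.
  So neither $\Pi_1$ nor $A_1$ preserves the pushout, although every square in $X$ factors through $X_1$.
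  This contradicts \cite[Thms.~5.2, 5.4, and 5.5]{KM} as stated.
  The proof given there does not check that the value assigned to a step is independent of its lift.
  \item For $n = 5$, every step of $C_5$ lifts to $X_0$, so \eqref{E} holds and $\Pi_1$ preserves the pushout.
  However, $I_5$ is a tree, so $w$ and $0$ agree on the trivial group $A_1 X_0$, and $A_1$ does not preserve the pushout.
\end{enumerate}
\end{example}

\section{Necessity of the net condition} \label{sec:converse}

We finish with the converse of \cref{thm:descent}, which shows that the net condition cannot be weakened.

\begin{proposition} \label{prop:converse}
Let $p \from Y \to X$ be a map along which every step lifts.
If every consistent functor factors through $\Pi_1 p$, then \eqref{N} holds.
\end{proposition}

\begin{proof}
Call a grid \emph{small} if each of its cells lifts.
Write $\gamma \approx \sigma$ if there is a small path-homotopy from a reparametrization of $\gamma$ to one of $\sigma$.
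This relation is reflexive and symmetric.

A square with two equal rows or two equal columns factors through a step, and hence lifts.
So a small path-homotopy stays small if we repeat a column, or if we concatenate every row with one fixed path.
Any two reparametrizations of a path can be made equal by repeating entries, so the first operation lets us stack homotopies and shows that $\approx$ is transitive.
The second shows that $\approx$ respects concatenation.

Thus the paths of $X$ modulo $\approx$ form a category $\cat{S}$, and $\delta \mapsto p \circ \delta$ defines a functor $F \from \Pi_1 Y \to \cat{S}$.
Every step lies in its image and is therefore invertible, so $\cat{S}$ is a groupoid.
As $F$ is consistent, it descends to a functor $\Pi_1 X \to \cat{S}$.
This functor sends $[\gamma]$ to the $\approx$-class of $\gamma$, because it does so for steps.

For any square $h$, the class $[\partial h]$ is an identity by \eqref{eq:contract}.
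Hence there is a small path-homotopy $H$ from a constant path to a reparametrization of $\partial h$.
The other three sides of $H$ are constant, so $H$ is a net of $h$.
\end{proof}

\begin{corollary} \label{cor:iff}
The functor $\Pi_1$ preserves a pushout of graphs if and only if the pushout satisfies \eqref{N} and \eqref{E}.
\end{corollary}

\begin{proof}
The two restrictions of a consistent functor to $\Pi_1 X_0$ agree.
So if the pushout is preserved, every consistent functor factors through $\Pi_1 p$, and \eqref{N} holds by \cref{prop:converse}.
The rest is \cref{thm:groupoid}.
\end{proof}

We leave one question open.
Is there a higher-dimensional version of \eqref{N} and \eqref{E}, weaker than the skeletal condition of \cite{CK}, that characterizes the pushouts along monomorphisms inducing homotopy pushouts of $n$-types?

\end{document}
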